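\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Jc}{\mathcal{J}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\epsilon}
\def\va{\varphi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}\medskip}

\begin{document}

\title{A short proof of the Dajczer--Vlachos theorem\\
on ruled minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos attached to each substantial $1$-isotropic surface in
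$\R^{n+2}$, $n\geq4$, a ruled minimal submanifold of codimension two and rank
four. They characterized the submanifolds so obtained and showed that, if simply
connected, these carry a one-parameter family of genuine isometric deformations.
We give a short self-contained proof of these results, in which a few
derivatives along one complex vector field replace the moving frame
computations. We also exhibit a degenerate case, realized by the product of two
helicoids, that has to be set apart in the characterization.
\end{abstract}

A submanifold of a deformable Euclidean hypersurface inherits its isometric
deformations. Dajczer and Florit \cite{df2} introduced a notion that discards
examples of this kind. In codimension two, an isometric immersion
$\hat f\colon M^n\to\R^{n+2}$ is a \emph{genuine deformation} of
$f\colon M^n\to\R^{n+2}$ if no open set $U\subset M^n$ embeds isometrically in a
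Riemannian manifold $\tilde U^{n+1}$ to which both $f|_U$ and $\hat f|_U$ extend
as isometric immersions into $\R^{n+2}$. Away from flat points, this forces the
\emph{rank} of $f$ to be at most four. The rank is the codimension of the
relative nullity, that is, of the kernel of the second fundamental form.

The first complete examples of rank four were the minimal real Kaehler
submanifolds described by Dajczer and Gromoll \cite{dg}. Dajczer and Vlachos
\cite{dv1} found a second family. They start from a minimal surface whose
ellipses of curvature are circles, and attach at each point the affine space
orthogonal to the tangent plane and to the first normal space. Their main theorem
says that the result is a minimal submanifold of rank four, and characterizes it
among ruled minimal submanifolds. Two further theorems describe its deformations.

The proof in \cite{dv1} computes the shape operators in an adapted moving frame
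and simplifies them by means of eight Ricci equations. The converse comes from
the quartic terms of the mean curvature along a ruling, and several long
computations are only sketched. The spherical version \cite{dv2} follows the same
scheme, and \cite{dv3} builds on the resulting formulas. We know of no other
proof.

In this paper, we prove the three theorems by differentiating along the
horizontal lift $Z$ of the coordinate field $\partial_z$ of the surface. The
normal bundle of the submanifold is spanned by an explicit isotropic vector and
its conjugate, and minimality becomes the orthogonality of two vectors. For the
converse, two orders of the minimal submanifold equation at the zero section are
enough. The whole associated family is handled by the same computation, which
also shows that the deformations are genuine. Only the basic formulas of
submanifold theory are used.

The statements and the construction are those of \cite{dv1}. From there we also
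take the parametrization by a normal subbundle in the converse, the idea of
expanding the mean curvature along a ruling, and the identification of the normal
bundles in the associated family. The use of isotropic derivatives of a minimal
surface goes back to Calabi \cite{ca} and Chern \cite{ch}, and complex methods
are central to \cite{dg}. Submanifolds of rank two were obtained from normal
subbundles of surfaces in \cite{df1}.

Finally, two points in the statements of \cite{dv1}, which we quote from the
arXiv version, need amending. The converse tacitly assumes that the cross section
is not planar, and Section~4 shows that this case does occur. Also, two normal
vectors are interchanged in the definition of a bilinear form; see
Remark~\ref{misprint}.

\section{The $1$-isotropic surfaces}

This section fixes the notation and proves the facts about surfaces that are
needed later.
\medskip

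Manifolds are connected. Inner products and other tensors are extended complex
multilinearly, and a real vector bundle and its complexification are denoted by
the same symbol. Orthogonality always refers to the bilinear product
$\<\,,\,\>$, and $|x|^2=\<x,\bar x\>$.

Let $g\colon L^2\to\R^{n+2}$ be a minimal surface with second fundamental form
$\a_g$, and let $z$ be a local conformal coordinate. Then $\gamma=g_z$ is
holomorphic, nowhere zero and satisfies $\<\gamma,\gamma\>=0$. We write
$\bar\gamma',\bar\gamma''$ for the conjugates of $\gamma',\gamma''$. Since
$\<\gamma,\gamma'\>=0$, the normal component of $\gamma'$ is
\be\label{zeta}
\zeta=\a_g(\partial_z,\partial_z)
=\gamma'-\frac{\<\gamma',\bar\gamma\>}{|\gamma|^2}\,\gamma .
\ee
The zeros of $\zeta$ are those of the holomorphic map $\gamma\wedge\gamma'$.
Hence they are isolated unless $g$ is \emph{planar}, that is, $g(L)$ lies in an
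affine plane. The surface is \emph{substantial} if it lies in no affine
hyperplane. By analyticity, the same then holds for each of its open subsets.

The \emph{normal space} $N_s^g$ of order $s$ is the orthogonal complement of the
span of the derivatives of $g$ of orders $1,\dots,s$ in the span of those of
orders $1,\dots,s+1$. Thus $N_1^g=\spa\{\zeta,\bar\zeta\}$. The minimal surface
is \emph{$1$-isotropic} if $\<\zeta,\zeta\>=0$. Equivalently, the ellipse of
curvature $\{\a_g(X,X):|X|=1\}$ is everywhere a circle, of radius $\kappa\geq0$.

Part $(i)$ below is Proposition~2 of \cite{dv1}, whose argument is credited
there to Chern. The other two parts are also standard.

\begin{proposition}\label{surface}
Let $g\colon L^2\to\R^{n+2}$ be $1$-isotropic and not planar.
\begin{itemize}
\item[(i)] Near each point there is a smooth complex normal field $\e$ with
$\<\e,\e\>=0$, $|\e|=|\gamma|$ and $\zeta\in\C\e$. Hence $N_1^g$ extends across
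the zeros of $\zeta$ as the plane bundle $\spa\{\e,\bar\e\}$. We denote its
orthogonal complement in the normal bundle $N_gL$ by $\Lambda_g$.
\item[(ii)] We have $\e_z\in\C\e\oplus\Lambda_g$. We denote the
$\Lambda_g$-component of $\e_z$ by $\sigma$.
\item[(iii)] If $g$ is substantial and $n\geq4$, then the open set $L_*$ where
$\zeta\neq0$ and $\sigma\wedge\bar\sigma\neq0$ is dense. On this set
$N_2^g=\spa\{\sigma,\bar\sigma\}$.
\end{itemize}
\end{proposition}

\proof $(i)$ Near $z=0$, write $\gamma\wedge\gamma'=z^m\omega$ with $\omega$
holomorphic and $\omega(0)\neq0$. By (\ref{zeta}), $\zeta$ is the contraction of
$\gamma\wedge\gamma'$ with $\bar\gamma/|\gamma|^2$. Thus $\zeta=z^m\zeta_0$ with
$\zeta_0$ smooth and $\gamma\wedge\zeta_0=\omega\neq0$. Take
$\e=|\gamma|\zeta_0/|\zeta_0|$.

Notice that the only nonzero products among $\gamma,\bar\gamma,\e,\bar\e$ are
$\<\gamma,\bar\gamma\>=\<\e,\bar\e\>=|\gamma|^2$. Since
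$\gamma'\in\spa\{\gamma,\e\}$, we also have
\be\label{iso}
\<\gamma',\gamma\>=\<\gamma',\e\>=0.
\ee

$(ii)$ Differentiating $\<\e,\gamma\>=\<\e,\bar\gamma\>=\<\e,\e\>=0$ and using
(\ref{iso}) shows that $\e_z$ is orthogonal to $\gamma$, $\bar\gamma$ and $\e$.

$(iii)$ Where $\zeta\neq0$ we have $\e=a\gamma'+c\gamma$ with $a\neq0$, so
$\sigma$ is $a$ times the $\Lambda_g$-component of $\gamma''$. This gives the last
assertion. Suppose that $\sigma\wedge\bar\sigma=0$ on an open set. On a smaller
one, the bundle
$$
W=\spa\{\gamma,\gamma',\gamma'',\bar\gamma,\bar\gamma'\}
$$
has constant rank and contains $\bar\gamma''$. Then $W=\bar W$, and $W$ is
preserved by $\partial_{\bar z}$, hence also by $\partial_z$. So $W$ is constant.
As $\dim W\leq5<n+2$, the surface is not substantial.\qed

If $L^2$ is simply connected and $J$ is its complex structure, then $dg\circ J$
has a primitive $g_{\pi/2}$. The \emph{associated family} of $g$ is
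$g_\theta=\cos\theta\,g+\sin\theta\,g_{\pi/2}$, and it satisfies
$(g_\theta)_z=e^{i\theta}\gamma$. Hence all its members have the same metric,
the same tangent planes and the same bundles $N_1^g$ and $\Lambda_g$.

\section{The results}

We now state Theorems 3, 4 and 6 of \cite{dv1}, with the two amendments
announced above.
\medskip

An immersion $F\colon M^n\to\R^{n+2}$ is \emph{$(n-2)$-ruled} if $M^n$ has a
foliation of dimension $n-2$ whose leaves, the \emph{rulings}, are mapped
diffeomorphically onto open subsets of affine subspaces. The rulings are
\emph{complete} if their images are whole subspaces. Let $\Vc$ be the
distribution tangent to the rulings and $\Hc$ its orthogonal complement. An
\emph{integral surface} of $\Hc$ is an embedded surface everywhere tangent to
$\Hc$.

For a nonplanar $1$-isotropic surface $g$, define
\be\label{param}
F_g\colon\Lambda_g\to\R^{n+2},\qquad F_g(p,v)=g(p)+v,
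\ee
and let $M^n$ be $\Lambda_g$ with the induced metric. The fibers of
$\pi\colon\Lambda_g\to L^2$ are complete rulings.

\begin{theorem}\label{main1}
If $g\colon L^2\to\R^{n+2}$, $n\geq4$, is substantial and $1$-isotropic, then
$F_g$ is a minimal $(n-2)$-ruled immersion with complete rulings, of rank four
on an open dense set. The zero section is a totally geodesic integral surface of
$\Hc$ and contains every other integral surface. If $L^2$ is complete, so is
$M^n$.

Conversely, let $F\colon M^n\to\R^{n+2}$, $n\geq4$, be minimal, $(n-2)$-ruled
and of rank four on an open dense set. Let $j\colon L^2\to M^n$ be a totally
geodesic integral surface of $\Hc$ meeting each ruling exactly once. Then
$g=F\circ j$ is $1$-isotropic, and $F$ is parametrized by $(p,v)\mapsto g(p)+v$
on a subbundle $\Lambda\subset N_gL$ of rank $n-2$ (on a neighborhood of its
zero section if the rulings are not complete). Whenever $\Lambda_g$ is defined,
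that is, unless $g$ is planar, we have $\Lambda=\Lambda_g$ and $F=F_g$.
\end{theorem}

The next result needs some notation. Let $L^2$ be oriented. At a point $p$ with
$\kappa\neq0$, take an orthonormal tangent basis $e_1,e_2=Je_1$ and write
$\a_g(e_1,e_1)=\kappa e_3$ and $\a_g(e_1,e_2)=\kappa e_4$. At $(p,v)$, let
$E_1,E_2\in\Hc$ be the unit vectors that project to positive multiples of
$e_1,e_2$. Let $\xi,\eta$ be the normal vectors of $F_g$ whose components in
$N_1^g$ are $e_3,e_4$. We will see that they are orthogonal and have the same
length $\Omega$. Let $\beta$ be the symmetric bilinear form with kernel $\Vc$
given by
\be\label{beta}
\beta(E_1,E_1)=-\beta(E_2,E_2)=\frac{\eta}{\Omega^2},\qquad
\beta(E_1,E_2)=-\frac{\xi}{\Omega^2}.
\ee
Where $\kappa=0$ we set $\kappa\beta=0$. Finally, $\Jc_\theta$ and
$\mathsf{R}_\theta$ are the rotations of angle $\theta$ of $\Hc$ and of
$N_{F_g}M$, for the orientations given by $E_1,E_2$ and by $\xi,\eta$. We extend
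$\Jc_\theta$ to $TM$ so that it preserves $\Vc$; the choice does not matter.

\begin{theorem}\label{main2}
Let $g\colon L^2\to\R^{n+2}$, $n\geq4$, be substantial, $1$-isotropic and simply
connected. The maps
$$
F_\theta(p,v)=g_\theta(p)+v,\qquad\theta\in\R/2\pi\mathbb{Z},
$$
form a smooth family of minimal isometric immersions of $M^n$ with the same
rulings and relative nullity as $F_0=F_g$. For $\theta\neq0$, $F_\theta$ is a
genuine deformation of $F_g$. Moreover,
\be\label{forms}
\a_{F_\theta}(X,Y)=\Psi_\theta\big(\mathsf{R}_{-\theta}\a_{F_g}(X,Y)
+2\kappa\sin(\theta/2)\,\beta(\Jc_{-\theta/2}X,Y)\big)
\ee
for a parallel vector bundle isometry
$\Psi_\theta\colon N_{F_g}M\to N_{F_\theta}M$.
\end{theorem}

\begin{remark}\label{misprint}{\em In \cite{dv1} the form $\beta$ is defined with
$\xi$ and $\eta$ interchanged. This appears to be a misprint, since the shape
operators of $F_\theta$ displayed there agree with (\ref{beta}).}
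\end{remark}

\begin{theorem}\label{main3}
Suppose in addition that $g$ is holomorphic for an orthogonal complex structure
of $\R^{n+2}$. Then the rotation of angle $\theta$ in each $N_s^g$, $s\geq2$,
defines an isometry $S_\theta$ of $M^n$, and $F_\theta$ is congruent to
$F_g\circ S_{-\theta}$.
\end{theorem}

\section{The proofs}

Both directions of Theorem \ref{main1} fit in the following setting. Let
$g\colon L^2\to\R^{n+2}$ be any minimal surface, and let $N_gL=P\oplus\Lambda$ be
an orthogonal splitting in which $P$ is a plane bundle containing the image of
$\a_g$. We regard functions on $L^2$ as functions on $\Lambda$, denote the map
$(p,v)\mapsto v$ by $v$, and set $F=g+v$. A vertical vector is identified with
an element $w$ of the fiber, so that $wF=w$.

Let $Z$ be the horizontal lift of $\partial_z$ for the connection induced on
$\Lambda$. In other words, $Z$ is the complex vector field on $\Lambda$ that
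projects to $\partial_z$ and for which
$$
b=Zv
$$
is orthogonal to the fiber. Since the connection is linear, the functions $b$,
$Zb$ and $\bar Zb$ are linear on each fiber. Recall that $\a_F(X,Y)$ is the
normal component of $X(YF)$.

\begin{lemma}\label{general}
The following facts hold:
\begin{itemize}
\item[(i)] $F$ is an immersion with induced metric $|dg|^2+|dv|^2$. The fields
$Z,\bar Z$ span $\Hc$, and the zero section is a totally geodesic integral
surface.
\item[(ii)] $b\in P$, $\<b,\bar\zeta\>=0$ and $\bar Zb\in N_gL$.
\item[(iii)] Set $q=\<b,b\>$. Then $F$ is minimal if and only if
\be\label{min}
(|\gamma|^2+|b|^2)\,\a_F(Z,\bar Z)=\re\big(\bar q\,\a_F(Z,Z)\big).
\ee
\end{itemize}
\end{lemma}

\proof By (\ref{zeta}), $v$ is orthogonal to $\gamma,\gamma'$ and their
conjugates. Hence $\<dv,\gamma\>=-\<v,\gamma'\>dz=0$, so the real form $dv$ takes
values in $N_gL$. This gives $b\in P$ and the formula for the metric, which is
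positive definite because $\Lambda$ is a submanifold of $L^2\times\R^{n+2}$. The
vector $ZF=\gamma+b$ is orthogonal to the fiber, so $Z,\bar Z$ span $\Hc$. They
are tangent to the zero section. The second fundamental form of that section is
the $\Lambda$-component of $\a_g$, which vanishes.

Applying $Z$ to $\<v,\bar\gamma'\>=0$ gives $\<b,\bar\gamma'\>=0$, that is,
$\<b,\bar\zeta\>=0$. Applying $\bar Z$ to $\<b,\gamma\>=\<b,\bar\gamma\>=0$ then
gives $\bar Zb\in N_gL$.

Finally, $\a_F$ vanishes on $\Vc\times\Vc$, while $\<Z,Z\>=q$ and
$\<Z,\bar Z\>=|\gamma|^2+|b|^2$. Inverting the Gram matrix of $Z,\bar Z$ shows
that (\ref{min}) is the vanishing of the trace of $\a_F$.\qed

Now let $g$ be $1$-isotropic and not planar, and take $\Lambda=\Lambda_g$. By
part $(ii)$, $b$ is a multiple of $\bar\e$; at the zeros of $\zeta$ this holds by
continuity. Since $\<b,\e\>=-\<v,\e_z\>$, we obtain
\be\label{b}
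b=-\va\bar\e,\qquad\va=\<v,\sigma\>/|\gamma|^2 .
\ee
The surfaces $g_\theta$ exist at least locally, and Lemma \ref{general} applies
to each $F_\theta=g_\theta+v$ with the same $Z$ and $b$. We have
$ZF_\theta=e^{i\theta}\gamma-\va\bar\e$, and therefore
$$
\nu_\theta=e^{i\theta}\e+\va\bar\gamma
$$
is normal to $F_\theta$. It satisfies
\be\label{norm}
\<\nu_\theta,\nu_\theta\>=0,\qquad
|\nu_\theta|^2=|Z|^2=(1+|\va|^2)|\gamma|^2 .
\ee
Thus $\nu_\theta,\bar\nu_\theta$ span the normal bundle, and the real tensor
$\a_{F_\theta}$ is determined by $h_\theta=\<\a_{F_\theta},\nu_\theta\>$.

\begin{lemma}\label{sff}
Set $k=(1+|\va|^2)\<\bar\zeta,\e\>$. For $w,w'\in\Vc$ we have
\begin{gather*}
h_\theta(w,w')=h_\theta(w,\bar Z)=h_\theta(Z,\bar Z)=0,\qquad
h_\theta(w,Z)=-e^{i\theta}\<w,\sigma\>,\\
h_\theta(Z,Z)=e^{i\theta}h_0(Z,Z),\qquad h_\theta(\bar Z,\bar Z)=k.
\end{gather*}
In particular,
\be\label{h}
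h_\theta=e^{i\theta}h_0+(1-e^{i\theta})\,k\,d\bar z^2 .
\ee
\end{lemma}

\proof The rulings are affine, so $h_\theta(w,w')=0$. By (\ref{b}), the vector
$w(ZF_\theta)$ equals $-\<w,\sigma\>\bar\e/|\gamma|^2$, and $w(\bar ZF_\theta)$
is a multiple of $\e$. This gives the other two entries involving $w$. By
Proposition \ref{surface}$(ii)$,
$$
Z\bar ZF_\theta=-Z(\bar\va\e)\in\C\e\oplus\Lambda_g ,
$$
and this space is orthogonal to $\nu_\theta$. So $h_\theta(Z,\bar Z)=0$.

Next, $\<Zb,\bar\gamma\>=0$ because $\<b,\bar\gamma\>=0$. Also
$\<Zb,\bar\e\>=0$ because $\<\bar\e,\bar\e\>=0$, and
$\<Zb,\gamma\>=-\<b,\gamma'\>=\va\<\zeta,\bar\e\>$. These equations, their
conjugates and (\ref{iso}) give
\begin{align*}
h_\theta(Z,Z)&=\<e^{i\theta}\gamma'+Zb,\;e^{i\theta}\e+\va\bar\gamma\>
=e^{i\theta}\big(\va\<\gamma',\bar\gamma\>+\<Zb,\e\>\big),\\
h_\theta(\bar Z,\bar Z)&=\<e^{-i\theta}\bar\gamma'+\bar Z\bar b,\;
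e^{i\theta}\e+\va\bar\gamma\>=\<\bar\zeta,\e\>+|\va|^2\<\bar\zeta,\e\>,
\end{align*}
as claimed.\qed

\noindent\emph{Proof of Theorem \ref{main1}:}
We begin with the converse. Set $\Lambda(p)=F_*\Vc(j(p))$ and
$P(p)=N_FM(j(p))$, so that $N_gL=P\oplus\Lambda$. As $j$ is totally geodesic,
$\a_g$ is the restriction of $\a_F$ to $\Hc$. Hence it takes values in $P$. It is
traceless because $F$ is minimal and $\a_F$ vanishes on $\Vc\times\Vc$.

Let $\pi(x)\in L^2$ be the point where the ruling through $x$ meets the cross
section. The map $\pi$ is smooth, as one sees by following foliation charts along
a path in the ruling. The map
$$
T\colon M^n\to\Lambda,\qquad T(x)=\big(\pi(x),F(x)-g(\pi(x))\big),
$$
is injective, and it is an immersion since $F=(g+v)\circ T$. Thus $T$ identifies
$M^n$ with a neighborhood of the zero section, which is all of $\Lambda$ if the
rulings are complete. We are now in the setting of Lemma \ref{general}. If $g$ is
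planar then $\zeta=0$ and we are done, so assume that it is not.

Fix $(p,v)\in\Lambda$ and evaluate $b$, $q$, $Zb$ and $\bar Zb$ there. For small
$t$, let $\Pi_t$ be the orthogonal projection onto the normal space of $F$ at
$(p,tv)$. It is continuous in $t$, and $\Pi_0$ is the projection onto $P(p)$. At
$(p,tv)$, equation (\ref{min}) reads
$$
t\,(|\gamma|^2+t^2|b|^2)\,\Pi_t(\bar Zb)
=t^2\,\re\big(\bar q\,\Pi_t(\gamma'+tZb)\big).
$$
Dividing by $t$ and letting $t\to0$ gives $\Pi_0(\bar Zb)=0$. Since
$\bar Zb\in N_gL$, this means that $\bar Zb\in\Lambda(p)$. So $\bar Zb$ is tangent
to the ruling, and the left-hand side vanishes for all $t$. Dividing now by $t^2$
and letting $t\to0$ gives
\be\label{key}
\re(\bar q\,\zeta)=0\quad\mbox{for all }v\in\Lambda(p).
\ee

If a real vector $w\in\Lambda(p)$ lies in the kernel of the linear map
$b|_{\Lambda(p)}$, then $w(ZF)=w(\bar ZF)=0$. Such a $w$ belongs to the relative
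nullity at every point of the ruling. By the hypothesis on the rank, there is
therefore a dense set of points $p$ at which $b|_{\Lambda(p)}$ has real rank at
least two and $\zeta\neq0$. At such a point, Lemma \ref{general}$(ii)$ shows that
the image of $b$ is the whole complex line
$$
\ell=\{x\in P(p):\<x,\bar\zeta\>=0\}.
$$
If $\ell$ were not isotropic, then $q=\<b,b\>$ would take every complex value,
and (\ref{key}) would give $\zeta=0$. Hence $\ell$ is contained in its orthogonal
line $\C\bar\zeta$, that is, $\<\zeta,\zeta\>=0$. By continuity $g$ is
$1$-isotropic. Consequently $\zeta,\bar\zeta$ span $P$ wherever $\zeta\neq0$, and
$\Lambda=\Lambda_g$.
\medskip

We turn to the direct statement. By Lemma \ref{sff}, the real normal vector
$\a_{F_g}(Z,\bar Z)$ is orthogonal to $\nu_0$, so it vanishes. Also $q=0$ by
(\ref{b}). Thus (\ref{min}) holds and $F_g$ is minimal.

Over $L_*$, let $X=aZ+\bar a\bar Z+w$ be a real tangent vector. It lies in the
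relative nullity if and only if $h_0(X,\cdot)=0$. By Lemma \ref{sff}, testing
against vertical vectors gives $a=0$, and the condition then reduces to
$\<w,\sigma\>=0$. So the relative nullity is the orthogonal complement of $N_2^g$
in $\Lambda_g$, and the rank is four on the open dense set $\pi^{-1}(L_*)$.

By Lemma \ref{general}$(i)$, the zero section is a totally geodesic integral
surface. The same lemma shows that $M^n$ is isometric to the closed submanifold
$\Lambda_g$ of the Riemannian product $L^2\times\R^{n+2}$. Hence $M^n$ is
complete if $L^2$ is.

Any integral surface is locally the graph of a section $\delta$ of $\Lambda_g$,
and $\delta_z=-\va\bar\e$ by (\ref{b}). The vector $\delta_{z\bar z}$ is real,
and its $\Lambda_g$-component is $-\va\bar\sigma$. On $L_*$ the vectors
$\sigma,\bar\sigma$ are independent, so $\va=0$ there. By density, $\delta$ is a
constant vector. It is normal to the substantial surface $g$, hence
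$\delta=0$.\qed

\noindent\emph{Proof of Theorem \ref{main2}:}
By Lemma \ref{general}$(i)$, all the $F_\theta$ induce the same metric. They have
the same rulings, and they are minimal by Theorem \ref{main1} applied to
$g_\theta$. Lemma \ref{sff} gives $h_\theta(\cdot,\bar Z)=h_0(\cdot,\bar Z)$, and
$h_\theta(\cdot,Y)=e^{i\theta}h_0(\cdot,Y)$ when $Y=Z$ or $Y\in\Vc$. So the
relative nullity does not depend on $\theta$.

The orthogonal map that fixes $g_*TL$ and rotates $N_1^g$ by the angle $\theta$
multiplies $\e$ by $e^{i\theta}$. It restricts to a globally defined isometry
$\Psi_\theta$ of the normal bundles with $\Psi_\theta\nu_0=\nu_\theta$. By
(\ref{iso}) we have $\<d\e,\gamma\>=\<d\bar\gamma,\bar\e\>=0$, and thus
$$
\<d\nu_\theta,\bar\nu_\theta\>=\<d\e,\bar\e\>+\<d(\va\bar\gamma),\bar\va\gamma\>
$$
is independent of $\theta$. Together with (\ref{norm}), this shows that
$\Psi_\theta$ is parallel.

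We claim that (\ref{forms}) is a restatement of (\ref{h}). At a point with
$\kappa\neq0$, choose $z$ and $\e$ so that $\partial_z=e_1-ie_2$ and
$\e=e_3-ie_4$ at that point. Then $\zeta=2\kappa\e$ and $\nu_0=\xi-i\eta$, so
$\mathsf{R}_\theta\nu_0=e^{i\theta}\nu_0$. By (\ref{norm}), $\xi$ and $\eta$ are
orthogonal of length $\Omega=(1+|\va|^2)^{1/2}$. Moreover,
$Z=\Omega(E_1-iE_2)$ and $k=4\kappa\Omega^2$. Now (\ref{beta}) says that
$\beta(Z,Z)=2i\nu_0$ and $\beta(Z,\bar Z)=0$, whence
$\<\beta,\nu_0\>=-4i\Omega^2d\bar z^2$. The product of the right-hand side of
(\ref{forms}) with $\nu_\theta$ is therefore
$$
e^{i\theta}h_0-2i\sin(\theta/2)e^{i\theta/2}\,k\,d\bar z^2
=e^{i\theta}h_0+(1-e^{i\theta})\,k\,d\bar z^2=h_\theta .
$$
Since both sides of (\ref{forms}) are real, the claim follows. Where $\kappa=0$
we have $k=0$, and (\ref{h}) gives (\ref{forms}) directly.

Finally, suppose that $F_0$ and $F_\theta$ extend isometrically from an open set
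$U$ to $\tilde U^{n+1}$, and take a point of $U$ over $L_*$. The two extensions
map a unit normal of $U$ in $\tilde U$ to unit normal vectors $\re(a\nu_0)$ and
$\re(c\nu_\theta)$. Their shape operators agree, both being that of $U$ in
$\tilde U$. Thus $\re(ah_0)=\re(ch_\theta)$ on real vectors. Extending this
complex bilinearly and evaluating on $(w,Z)$ gives $a=ce^{i\theta}$, by
Lemma \ref{sff}. Then (\ref{h}) leaves
$$
\re\big(c(1-e^{i\theta})\,k\,d\bar z^2\big)=0 .
$$
Since $c\neq0$ and $k\neq0$, we conclude that $e^{i\theta}=1$.\qed

\noindent\emph{Proof of Theorem \ref{main3}:}
Let $\tilde J$ be the ambient complex structure and set
$\tau_\theta=\cos\theta\,I+\sin\theta\,\tilde J$. Then $\tau_\theta$ multiplies
$\gamma$ and all its derivatives by $e^{i\theta}$. Hence it rotates each $N_s^g$
by the angle $\theta$, and $g_\theta=\tau_\theta\circ g$ up to a translation. So
$S_\theta(p,v)=(p,\tau_\theta v)$, which preserves $|dg|^2+|dv|^2$, and
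$F_\theta=\tau_\theta\circ F_g\circ S_{-\theta}$ up to a translation.\qed

\section{The case of a planar cross section}

We show that the exception in the last sentence of Theorem \ref{main1} cannot be
removed.

\begin{proposition}
For each $n\geq4$ there is a complete submanifold that satisfies all the
hypotheses of the converse in Theorem \ref{main1} and whose cross section is a
plane. With the given rulings, it is not of the form (\ref{param}) for any
nonplanar $1$-isotropic surface.
\end{proposition}

\proof Let $H(x,s)=(x,s\cos x,s\sin x)$ be the helicoid, and define
$F\colon\R^n\to\R^{n+2}$ by
$$
F(x,y,s,t,u)=\big(H(x,s),H(y,t),u\big),\qquad u\in\R^{n-4}.
$$
This immersion is minimal. It has rank four everywhere, since the helicoid has no
flat points. It is ruled by the affine spaces on which $x$ and $y$ are constant,
and its metric
$$
(1+s^2)dx^2+(1+t^2)dy^2+ds^2+dt^2+|du|^2
$$
is complete. Every surface on which $s,t,u$ are constant is an integral surface
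of $\Hc$. The one given by $s=t=0$, $u=0$ meets each ruling once and is mapped
onto a plane, so it is totally geodesic.

Suppose that $F=F_{\tilde g}$ with the same rulings. The zero section is then one
of these integral surfaces, so $\tilde g$ is the product of two helices or lines.
Such a product is minimal only if both factors are lines, in which case
$\tilde g$ is planar.\qed

\end{document}
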